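\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\tJ}{\tilde J}
\newcommand{\tF}{\tilde F}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title{The speed of segregation in the Schelling model on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the Schelling model on $\Z$ of Deijfen and Vilkas, dissatisfied agents swap places over distances drawn from a moving distribution $\mu$. The model is known to cluster when $\mu$ has unbounded support. We determine how fast. For two types, and under a regularity condition that covers all eventually convex $\mu$, the density of boundaries between the types at time $t$ is of exact order $1/L$, where $L$ solves $L^3=t\,\mu(|u|\geq L)$. Without regularity, and for any number of types, we give an explicit rate for every $\mu$ and show that $\mu(u)=|u|^{-1-\alpha+o(1)}$, with $\alpha>0$, leads to the density $t^{-1/(3+\alpha)+o(1)}$. For convex distributions with bounded support, the final boundary density is shown to be of the order of the inverse moving horizon.
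\end{abstract}

\section{Introduction}

Schelling \cite{Sch} proposed to explain residential segregation by letting individuals relocate whenever too few of their neighbors resemble themselves. Deijfen and Vilkas \cite{DV} set up a version of this dynamics on the infinite line, where agents trade places in pairs and the distance between the two is drawn from a fixed distribution $\mu$. Their main theorem deals with distributions of unbounded support. It says that two given sites then carry the same type with probability tending to 1, although the type at a site never settles. The proof is by contradiction and does not tell how long the clustering takes. In this paper we find the time scale.

The answer can be guessed as follows. Suppose that the intervals occupied by a single type have length about $L$. Only agents at the ends of these intervals want to move, so a boundary finds a partner for a swap at rate about $\mu(|u|\geq L)/L$. Each swap shifts it by one step, and it needs about $L^2$ steps to meet another boundary. This suggests that $t\approx L^3/\mu(|u|\geq L)$. The argument ignores that short intervals move much faster than typical ones, that boundaries attract each other, and that all rates depend on the surrounding configuration. We prove that its conclusion is nevertheless correct.

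\subsection{Definition of the model}

We use the model of \cite{DV} in one dimension. Every site $v\in\Z$ holds one agent, whose type at time $t$ is $\eta_v(t)\in\{1,\dots,c\}$, where $c\geq2$. The initial types are i.i.d., and type $i$ has probability $p_i>0$. A neighbor of the same type is called a \emph{like} neighbor, and an agent with at most one like neighbor is \emph{dissatisfied}. A pair of sites is \emph{admissible} if its two agents are dissatisfied and of different types, and neither would have fewer like neighbors after exchanging places than before.

The moving distribution $\mu$ on $\Z$ has a \emph{horizon} $h\in\N\cup\{\infty\}$, meaning that $\mu(u)>0$ exactly when $|u|\leq h$. Each site $v$ issues requests at rate 1, directed to $v+u$ with probability $\mu(u)$, and a request leads to a swap if the pair is admissible. Thus an admissible pair at distance $r$, which we call the \emph{range} of the swap, is exchanged at rate $J(r)$, where
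\[
J(r)=\mu(r)+\mu(-r),\qquad T(\ell)=\sum_{r\geq\ell}J(r),\qquad J_*(\ell)=\min_{1\leq r\leq\ell}J(r).
\]
An edge whose endpoints carry different types is a \emph{separator}, and $p(t)$ is the probability that a given edge is a separator at time $t$. The maximal intervals of one type are called \emph{sections}, and $I_v(t)$ is the section containing $v$.

\subsection{Results}

For $h=\infty$, it is shown in \cite[Theorems 1.1 and 6.1]{DV} that $\Prob(\eta_u(t)\neq\eta_v(t))\to0$ and that $\eta_v(t)$ almost surely has no limit. To quantify this, put
\[
L(t)=\max\{\ell\in\N:\ \ell^3\leq t\,T(\ell)\},
\]
with $L(t)=1$ if the set is empty.

\begin{definition}\label{def:reg}
A moving distribution with $h=\infty$ is \emph{regular} if there are $\delta>0$ and a convex function $\tJ:\N\to(0,\infty)$ such that, for all large $r$,
\[
\tJ(r)\leq J(r)\leq \tJ(r)+r^{-1-\delta}\,\tJ(\lceil r/2\rceil).
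\]
\end{definition}

This holds whenever $J$ is convex from some point on. It also holds, with no assumption on the shape of $J$, if $-\log J(r)\sim\lambda r^\beta$ for some $\lambda,\beta>0$: take $\tJ(r)=\exp(-\lambda'r^\beta)$ for large $r$, with $\lambda<\lambda'<2^\beta\lambda$.

\begin{theorem}\label{thm:sharp}
Consider the model with two types, $h=\infty$ and regular $\mu$.
\begin{enumerate}[(a)]
\item There is a constant $C=C(\mu,p_1)$ such that, for all $t\geq0$,
\[
\frac{1}{C\,L(t)}\leq p(t)\leq\frac{C}{L(t)},
\]
and, whenever $|u-v|\leq L(t)/C$,
\[
\frac{|u-v|}{C\,L(t)}\leq\Prob\big(\eta_u(t)\neq\eta_v(t)\big)\leq\frac{C\,|u-v|}{L(t)}.
\]
\item As $\lambda\to\infty$, we have $\Prob\big(L(t)/\lambda\leq|I_v(t)|\leq\lambda L(t)\big)\to1$, uniformly in $t$.
\item The types at a site at times $s$ and $t$ become independent as $L(t)/L(s)\to\infty$, that is, $\Prob\big(\eta_v(s)=\eta_v(t)=1\big)\to p_1^2$.
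\end{enumerate}
\end{theorem}

Here are three examples, with $\alpha,\beta>0$.
\begin{center}
\begin{tabular}{l|l}
$\mu(u)$ proportional to & order of $p(t)$\\ \hline
$(2+|u|)^{-1}\log^{-1-\beta}(2+|u|)$ & $t^{-1/3}(\log t)^{\beta/3}$\\
$(1+|u|)^{-1-\alpha}$ & $t^{-1/(3+\alpha)}$\\
$\exp(-|u|^\beta)$ & $(\log t)^{-1/\beta}$
\end{tabular}
\end{center}
Since $L(t)=o(t^{1/3})$, clustering is always slower than in the voter model, where the length scale is $t^{1/2}$; see \cite{BG}. Part (c) strengthens the non-convergence in \cite{DV}. Indeed, it implies that $\one\{\eta_v(t)=1\}\to p_1$ weakly in $L^2$, so there is no event of positive probability on which $\eta_v(t)$ converges.

The next result needs no regularity and allows any number of types. It shows that neither affects the exponent.

\begin{theorem}\label{thm:general}
Consider the model with $c\geq2$ types and any moving distribution.
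\begin{enumerate}[(a)]
\item There is a constant $C=C(c)$ such that $p(t)\leq C/\ell$ whenever $t\geq3$, $\ell\in\N$ and $\ell^2\log t\leq t\,J_*(\ell)$.
\item If $h=\infty$ and $J(r)=r^{-1-\alpha+o(1)}$ for some $\alpha>0$, then
\[
p(t)=t^{-1/(3+\alpha)+o(1)}\quad\text{as }t\to\infty.
\]
\end{enumerate}
\end{theorem}

For two types and $h<\infty$, the configuration converges almost surely \cite[Theorem 1.2]{DV}, and simulations reported there suggest that the final sections are not much longer than $h$. We confirm the order of magnitude for convex $J$, for instance for $\mu(u)$ proportional to $(h+1-|u|)_+$.

\begin{theorem}\label{thm:finite}
Consider the model with two types and $h\in\N$, and assume that $J$ is convex on $\N$. There is a constant $C$, depending only on $p_1$, such that
\[
\frac1{Ch}\leq\lim_{t\to\infty}p(t)\leq\frac1{h+1}.
\]
\end{theorem}

Section \ref{sec:prel} collects the basic tools. Theorem \ref{thm:sharp} is proved in Section \ref{sec:inf}. Its key step is that, for convex $J$, the attraction between separators spreads out the section lengths in the convex order. This bounds the total number of swaps that affect short sections, and both halves of part (a) follow from that one bound. Theorem \ref{thm:finite} is deduced in Section \ref{sec:fin}. In Section \ref{sec:mult} we prove Theorem \ref{thm:general}, with an entropy estimate in place of convexity.

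\subsection{Extensions and further work}

The following questions are not settled here.\smallskip

\noindent\textbf{Constants without regularity.} We expect Theorem \ref{thm:sharp} to hold for every non-increasing $J$ and every $c$. Outside the regular two-type case, our bounds do not match up to constants. The loss arises because our entropy estimate charges a factor $\log t$ for each separator that disappears. Likewise, Theorem \ref{thm:finite} does not cover the uniform distribution on $\{-h,\dots,h\}$ for $h\geq2$.\smallskip

\noindent\textbf{Scaling limits.} It is natural to ask whether $p(t)L(t)$ and the law of $|I_v(t)|/L(t)$ converge when $\mu$ has a power law tail.\smallskip

\noindent\textbf{Higher dimensions.} Our proofs use the ordering of the separators and say nothing about $\Z^d$ for $d\geq2$.

\subsection{Related work}

The closest earlier work is \cite{DV}, from which we take the model, the description by separators and the use of mass transport. We are not aware of an earlier rate of clustering for it. Other rigorous studies of Schelling dynamics, such as \cite{BIKK,HS}, concern neighborhoods whose size tends to infinity.

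In physics, the two-type model corresponds to zero-temperature Kawasaki dynamics with long-range exchange. When partners are chosen uniformly from a finite system, the growth law $t^{1/3}$ has been obtained from rate equations by Ben-Naim and Krapivsky \cite{BK}, and from a scaling argument and simulations by Biswas and Hernandez \cite{BH}. This is formally the case $\alpha=0$ above, and the heuristic in our introduction adapts their reasoning. Related arguments for nearest neighbor exchange at low temperature appear in \cite{CKS}.

Limiting the speed of coarsening by comparing a weak norm of the configuration with the dissipated energy is an idea of Kohn and Otto \cite{KO}, and our lower bounds on $p(t)$ are in that spirit. Section \ref{sec:mult} uses the entropy production method \cite{GPV} and canonical paths \cite{DS}.

\section{Preliminaries}\label{sec:prel}

Throughout, $C$ denotes a finite constant whose value may change from line to line.

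\subsection{Swaps and mass transport}

Identify the edge $\{s,s+1\}$ with $s$. By translation invariance, at a given time there are almost surely either no separators or infinitely many in both directions. Enumerate them as $\dots<s_0<s_1<\dots$, and write
\[
D_{i,k}=s_{i+k}-s_i,\qquad g_i=D_{i,1},
\]
so that the \emph{gap} $g_i$ is the length of the section to the right of $s_i$. If $f_i$ is determined by the configuration as seen from $s_i$, its \emph{density} at time $t$ is
\[
\langle f_i\rangle_t=\E\sum_i f_i\,\one\{s_i=0\}.
\]
The mass transport principle \cite[Lemma 2.1]{DV} states that $\E\sum_y M(0,y)=\E\sum_y M(y,0)$ for any random $M\geq0$ on $\Z^2$ whose law is invariant under joint translations. So, when computing a density, we may attribute each contribution to whichever site or separator is convenient, provided that the rule is translation covariant. In particular,
\begin{equation}\label{eq:mtp}
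\langle 1\rangle_t=p(t),\qquad\langle f_{i+k}\rangle_t=\langle f_i\rangle_t,\qquad\langle\one\{D_{i,k}>\ell\}\rangle_t\leq k/\ell .
\end{equation}

Let $f$ be a local function and let $\Sigma f$ be the formal sum of all its translates. A swap of the sites $x,y$ changes $\Sigma f$ by a well-defined finite amount $\nabla_{x,y}\Sigma f$. The generator of the process and translation invariance give
\begin{equation}\label{eq:gen}
\frac{d}{dt}\E f(\eta(t))=\sum_{r\geq1}J(r)\,\E\big[\one\{\{0,r\}\text{ is admissible}\}\,\nabla_{0,r}\Sigma f\big].
\end{equation}
For example, $\Prob(\eta_v(t)=1)=p_1$ for all $t$.

Call a swap \emph{neutral} if both agents keep their number of like neighbors, and \emph{annihilating} otherwise. A neutral swap preserves the number of separators, and its reversal is a neutral swap of the same rate. An annihilating swap removes at least one separator. Let $\kappa_r(t)$ be $J(r)$ times the probability that $\{0,r\}$ admits an annihilating swap at time $t$, and let $\kappa=\sum_r\kappa_r$. By \eqref{eq:gen} we have $p'\leq-\kappa$. Hence $p$ is non-increasing and
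\begin{equation}\label{eq:kappa}
\int_0^\infty\kappa(t)\,dt\leq1.
\end{equation}

Lower bounds on $p(t)$ will come from the variance of the proportion of type 1 in a window. With $\xi_x(t)=\one\{\eta_x(t)=1\}$, put
\begin{align}
V_K(t)&=\mathrm{Var}\Big(\frac1K\sum_{x=1}^K\xi_x(t)\Big)
=p_1(1-p_1)-\frac1{2K^2}\sum_{x,y=1}^K\Prob\big(\xi_x(t)\neq\xi_y(t)\big)\notag\\
&\geq p_1(1-p_1)-Kp(t)/2.\label{eq:V}
\end{align}
The formal sum of the squared proportions is $\sum_{x,y}G(x-y)\xi_x\xi_y$, where $G(z)=(K-|z|)_+/K^2$. We will use the following observation about such sums over windows.
\begin{itemize}
\item[(W)] If a letter of a word is deleted from a run of at least $K$ equal letters and inserted into another such run of the same letter, then the number of occurrences of each subword of length $K$ is unchanged.
\end{itemize}

\subsection{Moves of separators}

Now let $c=2$. To a pair of separators $s_i<s_j$ at distance $r$ we associate two \emph{moves}, according to the parity of $j-i$.
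\begin{center}
\begin{tabular}{l|l|l|l}
$j-i$ & sites & shift of $(s_i,s_j)$ & rate\\ \hline
odd & $s_i,\ s_j$ & $(-1,-1)$ & $J(r)$\\
odd & $s_i+1,\ s_j+1$ & $(+1,+1)$ & $J(r)$\\
even & $s_i+1,\ s_j$ & $(+1,-1)$ & $J(r-1)$\\
even & $s_i,\ s_j+1$ & $(-1,+1)$ & $J(r+1)$
\end{tabular}
\end{center}
A move changes $g_{i-1}$ and $g_j$ by one. It also changes $g_i$ and $g_{j-1}$ by one, unless $j=i+1$. We allow a gap to become 0 in this description.

\begin{lemma}\label{lem:moves}
The two sites of a move form an admissible pair. A neutral swap belongs to exactly one move, and it shifts the separators as that move prescribes. An annihilating swap belongs to at least one and at most four moves. Apart from removing separators, it shifts at most one separator, by one step.
\end{lemma}

\begin{proof}
The sites of a move have an odd number of separators between them, so they carry different types. Conversely, let $x<y$ carry different types. The moves with these sites correspond to the choices of two distinct separators, the first incident to $x$ and the second to $y$.

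If $y>x+1$, the pair is admissible exactly when both sites are incident to a separator. The swap changes the status of all four incident edges. Hence a single separator at $x$ or $y$ jumps over that site, while two separators at the same site vanish.

If $y=x+1$, the edge between the sites remains a separator and the two outer edges change status. The pair is admissible exactly when at least one outer edge is a separator. If just one is, then the swap is neutral and shifts two adjacent separators by one step. If both are, then they vanish.
\end{proof}

\section{Infinite moving horizon}\label{sec:inf}

In this section $c=2$ and $\mu$ is regular. Lemma \ref{lem:compare} and Propositions \ref{prop:activity} and \ref{prop:var} also apply when $h<\infty$ and $J$ is convex. In that case we take $\tJ=J$, and their constants are absolute.

The function $\tJ$ is convex and tends to 0, so it is non-increasing. For $r\geq2$ put
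\[
F(r)=J(r-1)-J(r+1),\qquad\tF(r)=\tJ(r-1)-\tJ(r+1).
\]
Then $\tF$ is non-increasing. Absorbing finitely many values of $r$ into the constants, Definition \ref{def:reg} gives
\begin{gather}
\tJ(r)\leq CJ(r),\qquad J(r)\leq C\tJ(\lceil r/2\rceil),\label{eq:J}\\
|F(r)-\tF(r)|\leq Cr^{-1-\delta}\tJ(\lfloor r/2\rfloor),\qquad r|F(r)|\leq C\tJ(\lfloor r/2\rfloor).\label{eq:F}
\end{gather}
For the last bound, note that convexity gives $\tJ(\lfloor r/2\rfloor)\geq\lceil r/2\rceil(\tJ(r-1)-\tJ(r))\geq r\tF(r)/4$. By monotonicity we also have
\begin{equation}\label{eq:tail}
\sum_{n\geq1}\tJ(2n\ell)\leq\frac1\ell\sum_{r>\ell}\tJ(r)\leq\frac{C\,T(\ell+1)}{\ell}.
\end{equation}
Finally, every pair of separators at distance $r$ has a move of rate at least $\tJ(r)/C$.

\subsection{The activity of short sections}

Let $a_i$ be the total rate of the moves that change $g_i$, and define
\[
A_\ell(t)=\big\langle a_i\one\{g_i\leq\ell\}\big\rangle_t,\qquad
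B_\ell(t)=\sum_{k\geq1}\big\langle\tJ(\lfloor D_{i,2k}/2\rfloor)\,\one\{D_{i,2k}\leq\ell\}\big\rangle_t .
\]

\begin{lemma}\label{lem:compare}
For all $\ell\in\N$, we have $B_\ell\leq CA_\ell$ and $B_\infty\leq CA_{4\ell}+CT(\ell+1)/\ell^2$.
\end{lemma}

\begin{proof}
One of the pairs $(s_i,s_{i+k})$ and $(s_{i+k},s_{i+2k})$ is at distance at most $\lfloor D_{i,2k}/2\rfloor$. It therefore has a move of rate at least $\tJ(\lfloor D_{i,2k}/2\rfloor)/C$. This move changes $g_{i+k}$ or $g_{i+k-1}$, respectively, and both gaps are at most $D_{i,2k}$. Since each pair is used at most twice, the first claim follows.

In $B_\infty$, the terms with $k=1$ contribute at most $B_{4\ell}+\tJ(2\ell)/(2\ell)$, by \eqref{eq:mtp}. By the same halving, the terms with $k\geq2$ contribute at most
\[
2\Big\langle\sum_{j\geq i+2}\tJ(s_j-s_i)\Big\rangle .
\]
Here the pairs with $\min(g_i,g_j)\leq2\ell$ give at most $CA_{2\ell}$, since their moves change both $g_i$ and $g_j$. The separators with $g_i>2\ell$ are more than $2\ell$ apart and have density at most $1/(2\ell)$. So the remaining pairs give at most $\ell^{-1}\sum_n\tJ(2n\ell)$, and \eqref{eq:tail} completes the proof.
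\end{proof}

The next bound is the main step towards Theorem \ref{thm:sharp}.

\begin{proposition}\label{prop:activity}
For all $\ell\in\N$, we have $\int_0^\infty A_\ell(t)\,dt\leq C\ell$.
\end{proposition}

\begin{proof}
Let $\psi(g)=\min(g,\ell)$. The probability that $\ell$ given consecutive edges contain a separator is $w(t)=\langle\psi(g_i)\rangle_t$, and the corresponding formal sum is $\sum_i\psi(g_i)$. An annihilating swap increases this sum by at most 1, while the shift prescribed by a move changes it by at most 2 in absolute value. Write $a_i^+$ and $a_i^-$ for the total rates of the moves that increase and decrease $g_i$. By \eqref{eq:gen} and Lemma \ref{lem:moves},
\begin{align}
w'&\leq\big\langle a_i^+(\psi(g_i+1)-\psi(g_i))+a_i^-(\psi(g_i-1)-\psi(g_i))\big\rangle+9\kappa\notag\\
&=-\tfrac12\big\langle a_i\one\{g_i=\ell\}\big\rangle+\big\langle(a_i^+-a_i^-)\,\varphi(g_i)\big\rangle+9\kappa,\label{eq:w}
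\end{align}
where $\varphi(g)=(\psi(g+1)-\psi(g-1))/2$ is non-increasing with values in $[0,1]$.

Pairs with an odd index difference contribute equally to $a_i^+$ and $a_i^-$. Hence $a_i^+-a_i^-=b_{i+1}-b_i$, where
\[
b_i=\sum_{k\geq1}\big(F(D_{i,2k})-F(D_{i-2k,2k})\big)
\]
is the drift of $s_i$. These sums converge absolutely and are bounded. Shifting the index by $2k$ in the second group of terms, we obtain
\begin{equation}\label{eq:sign}
\big\langle(a_i^+-a_i^-)\varphi(g_i)\big\rangle=\sum_{k\geq1}\Big\langle\big(F(D_{i+1,2k})-F(D_{i,2k})\big)\big(\varphi(g_i)-\varphi(g_{i+2k})\big)\Big\rangle .
\end{equation}
Now $D_{i+1,2k}-D_{i,2k}=g_{i+2k}-g_i$, and both $\tF$ and $\varphi$ are non-increasing. So if $F$ is replaced by $\tF$, every product in \eqref{eq:sign} is non-positive. Put
\[
Z(\tau)=\int_0^\tau\sum_{k\geq1}\big\langle|F-\tF|(D_{i,2k})\big\rangle_t\,dt,
\]
which is finite for $\tau<\infty$. Integrating \eqref{eq:w} and using $0\leq w\leq1$ and \eqref{eq:kappa}, we get $\int_0^\tau\langle a_i\one\{g_i=\ell\}\rangle_t\,dt\leq20+4Z(\tau)$. This holds for every $\ell$, and summation gives
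\begin{equation}\label{eq:AZ}
\int_0^\tau A_\ell(t)\,dt\leq\ell\,\big(20+4Z(\tau)\big).
\end{equation}
If $J$ is convex, we may take $\tJ=J$. Then $Z=0$ and we are done.

In general, we have to bound $Z(\tau)$ uniformly in $\tau$. By \eqref{eq:F}, Lemma \ref{lem:compare} and \eqref{eq:AZ}, the terms with $2^{n-1}<D_{i,2k}\leq2^n$ contribute at most $C2^{-n\delta}(1+Z(\tau))$. We can thus fix $R$ such that the terms with $D_{i,2k}>R$ contribute at most $(1+Z(\tau))/2$. The other terms contribute at most $C\int_0^\infty\langle\one\{D_{i,2}\leq R\}\rangle_t\,dt$.

To see that this integral is finite, suppose that $s_i=0$ and $D_{i,2}\leq R$ at time $t$. If the move that shifts $s_i$ and $s_{i+1}$ to the right is carried out $g_{i+1}$ times, then the last of these swaps is annihilating and takes place in $\{1,\dots,R\}$. Each site is involved in requests at total rate at most 2, and $J_*(R)>0$. So, with probability at least some $q_R>0$, these swaps are requested in order during $(t,t+1]$ and no other request involves $\{0,\dots,R+1\}$. Consequently
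\[
q_R\,\langle\one\{D_{i,2}\leq R\}\rangle_t\leq R\int_t^{t+1}\kappa(u)\,du,
\]
which is integrable by \eqref{eq:kappa}. We conclude that $Z(\tau)\leq C+Z(\tau)/2$.
\end{proof}

If separators are dense, then short sections are very active. This gives the upper bound on $p(t)$.

\begin{proposition}\label{prop:upper}
For all $t\geq0$, we have $p(t)\leq C/L(t)$.
\end{proposition}

\begin{proof}
Suppose that $p(t)\geq5/\ell$, and consider any time $u\leq t$. By \eqref{eq:mtp}, the separators with $g_i\leq\ell$ have density at least $4/\ell$. Let $N$ be the number of them among $R\geq\ell$ given consecutive edges. They form at least $(N-2)_+^2/2$ pairs $s_i<s_j$ with $j\geq i+2$. A pair lies in at most $R$ windows of $R$ edges, so Jensen's inequality gives
\[
\big\langle\one\{g_i\leq\ell\}\,\#\{j\geq i+2:\ s_j-s_i\leq R\}\big\rangle_u\geq\frac{(4R/\ell-2)^2}{2R}\geq\frac{2R}{\ell^2}.
\]
Multiply by $\tJ(R)-\tJ(R+1)\geq0$ and sum over $R\geq\ell$. Since $a_i\geq C^{-1}\sum_{j\geq i+2}\tJ(s_j-s_i)$, we find that
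\[
A_\ell(u)\geq\frac1{C\ell^2}\sum_{r\geq\ell}\tJ(r)\geq\frac{T(2\ell)}{C\ell^2},
\]
where the last step uses \eqref{eq:J}. By Proposition \ref{prop:activity}, it follows that $t\,T(2\ell)\leq C_1\ell^3$ for a constant $C_1$.

Choose $C_2\geq2$ with $C_2^3>C_1$, and let $\ell=\lfloor L(t)/C_2\rfloor$. If $\ell=0$, the claim is trivial. Otherwise $t\,T(2\ell)\geq t\,T(L(t))\geq L(t)^3>C_1\ell^3$, and hence $p(t)<5/\ell$.
\end{proof}

\subsection{The proportion of a type in a window}

We next show that the types remain mixed on scales much larger than $L(t)$. Put
\[
e_K=\sum_{r\geq1}\min(r/K,1)\int_0^\infty\kappa_r(t)\,dt .
\]
By \eqref{eq:kappa} and dominated convergence, $e_K$ decreases to 0 as $K\to\infty$.

\begin{proposition}\label{prop:var}
For all $K,\ell\in\N$ and $t\geq0$,
\[
V_K(t)\leq\frac CK\Big(\ell+\frac{t\,T(\ell+1)}{\ell^2}\Big)+12e_K .
\]
\end{proposition}

\begin{proof}
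Let $\Phi(x)=\sum_yG(x-y)\xi_y\in[0,1]$ and $H(r)=\min(r,K)/K^2$. If an agent of type 1 at $x$ swaps with an agent of type 2 at $y$, the formal sum $\sum G(x-y)\xi_x\xi_y$ changes by
\begin{equation}\label{eq:change}
2\big(\Phi(y)-\Phi(x)\big)+2H(|x-y|).
\end{equation}
The increments
\[
\Phi'(x):=\Phi(x+1)-\Phi(x)=\frac1{K^2}\sum_{z=1}^K(\xi_{x+z}-\xi_{x+1-z})
\]
satisfy $|\Phi'(x)|\leq1/K$ and $|\Phi'(x)-\Phi'(y)|\leq2H(|x-y|)$. In particular, \eqref{eq:change} is at most $4\min(r/K,1)$ in absolute value for a swap of range $r$.

We compute $V_K'$ from \eqref{eq:gen} by summing, over all moves, the rate times the change \eqref{eq:change} caused by swapping the two sites of the move. By Lemma \ref{lem:moves}, this overcounts only the annihilating swaps, and the error is at most $12\sum_r\min(r/K,1)\kappa_r$.

Consider the two moves of a pair $s_i<s_j$ at distance $r$. If $j-i$ is odd, they contribute
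\begin{equation}\label{eq:odd}
J(r)\big(\pm2(\Phi'(s_i)-\Phi'(s_j))+4H(r)\big)\leq8J(r)H(r).
\end{equation}
If $j-i$ is even, the two changes add up to
\[
\pm2(\Phi'(s_i)+\Phi'(s_j))+2H(r-1)+2H(r+1)\leq8/K.
\]
Writing $J(r-1)=J(r+1)+F(r)$, we see that the contribution is then at most $(8J(r+1)+4r|F(r)|)/K$. In view of \eqref{eq:J} and \eqref{eq:F}, each pair with $j\geq i+2$ thus contributes at most $C\tJ(\lfloor r/2\rfloor)/K$. Since $D_{i,2k+1}\geq D_{i,2k}$, all these pairs together contribute at most $CB_\infty/K$.

It remains to treat $j=i+1$, where the move shifts a whole section. If $g_{i-1},g_{i+1}\geq K$, the contribution is zero by (W). Otherwise the move changes a gap smaller than $K$. By \eqref{eq:odd}, the sections with $g_i\leq4\ell$ therefore contribute at most $C\ell A_K/K^2$. Those with $g_i>4\ell$ have density at most $1/(4\ell)$ and $J(g_i)\leq C\tJ(2\ell)$. By \eqref{eq:tail}, they contribute at most $CT(\ell+1)/(K\ell^2)$.

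Together with Lemma \ref{lem:compare}, this shows that
\[
V_K'\leq\frac CK\Big(A_{4\ell}+\frac{\ell A_K}{K}+\frac{T(\ell+1)}{\ell^2}\Big)+12\sum_{r\geq1}\min(r/K,1)\,\kappa_r .
\]
Since $V_K(0)\leq1/K$, the claim follows from Proposition \ref{prop:activity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $L=L(t)$. Since $t\,T(L+1)<(L+1)^3\leq8L^3$, Proposition \ref{prop:var} with $\ell=L$ gives
\begin{equation}\label{eq:VL}
V_K(t)\leq CL(t)/K+12e_K\quad\text{for all }K\text{ and }t.
\end{equation}

(a) Let $d(r)=\Prob(\eta_0(t)\neq\eta_r(t))$. This function is subadditive, so $d(r)\leq rp(t)$, and the upper bounds follow from Proposition \ref{prop:upper}. By \eqref{eq:VL}, there is an integer $\lambda$, independent of $t$, such that $V_K(t)\leq p_1p_2/2$ for $K=\lambda L$. Then \eqref{eq:V} shows that $p(t)\geq p_1p_2/K$, and also that $d(r')\geq p_1p_2$ for some $r'<K$. For any $r\geq1$, subadditivity gives
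\[
p_1p_2\leq d(r')\leq(K/r)\,d(r)+rp(t).
\]
If $r/L$ is below a suitable constant, the last term is at most $p_1p_2/2$. Then $d(r)\geq p_1p_2r/(2\lambda L)$.

(b) By mass transport, $\Prob(|I_v(t)|\leq x)=\langle g_i\one\{g_i\leq x\}\rangle_t\leq xp(t)$, which is at most $C/\lambda$ for $x=L/\lambda$. If $|I_v(t)|\geq2K$, then one of the two windows of $K$ sites that have $v$ as an endpoint contains only one type. By Chebyshev's inequality, this has probability at most $2V_K(t)/\min(p_1,p_2)^2$. Now apply \eqref{eq:VL} with $K=\lfloor\lambda/2\rfloor L$.

(c) By translation invariance, $\E[\xi_v(s)\xi_v(t)]=K^{-1}\sum_{x=1}^K\E[\xi_x(s)\xi_x(t)]$. Replacing each $\xi_x(t)$ by $\xi_1(t)$ changes this by at most $Kp(t)$. Hence
\[
\big|\E[\xi_v(s)\xi_v(t)]-p_1^2\big|\leq Kp(t)+\sqrt{V_K(s)} .
\]
With $K=\lceil\sqrt{L(s)L(t)}\,\rceil$, both terms tend to 0 as $L(t)/L(s)\to\infty$.
\end{proof}

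\section{Finite moving horizon}\label{sec:fin}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Here $T(h+1)=0$, and $e_K\leq h/K$ because no swap has range above $h$. Proposition \ref{prop:var} with $\ell=h$ gives $V_K(t)\leq Ch/K$ for all $t$, with an absolute constant $C$. Taking $K=\lceil2C/(p_1p_2)\rceil h$ in \eqref{eq:V}, we get $p(t)\geq p_1p_2/K$.

In the other direction, $p(t)\leq\Prob(|I_0(t)|\leq h)+1/(h+1)$. The first term tends to 0 by \cite[Proposition 2.1]{DV}.
\end{proof}

\section{Multiple types and irregular distributions}\label{sec:mult}

We now allow any $c\geq2$ and any $\mu$. Fix $t\geq3$, and run the model on the cycle $\Z/n\Z$ with $n\geq20t$, where an admissible pair at distance $r<n/2$ swaps at rate $J(r)$. Sites \emph{between} the two sites of a swap are those on the shorter arc. Each site is involved in requests at rate at most 2, so only finitely many sites can influence a given site up to time $t$. Expectations of local functions therefore converge to their values on $\Z$ as $n\to\infty$; see \cite{Lig}. It suffices to prove bounds that are uniform in $n$, and in this section $p$ and $V_K$ refer to the cycle.

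Let $N(\eta)$ be the number of separators, so that $\E N=np$. We extend the sequence $(s_i)$ periodically, and sums over $i$ run over one period.

\subsection{Entropy production}

Let $\pi_u$ be the law of $\eta(u)$, which has full support, and let $q(\eta,\eta')$ be the transition rates. Define
\[
\cE(u)=\sum_{\rm neutral}q(\eta,\eta')\Big(\sqrt{\pi_u(\eta)}-\sqrt{\pi_u(\eta')}\Big)^2+\sum_{\rm annihilating}q(\eta,\eta')\,\pi_u(\eta),
\]
where the sums run over transitions $\eta\to\eta'$. Note that the second sum is at most $-\frac{d}{du}\E N$.

\begin{lemma}\label{lem:entropy}
For $0\leq s\leq t$, we have $\int_s^t\cE(u)\,du\leq Cn\,(p(s)\log t+1/t)$, where $C=C(c)$.
\end{lemma}

\begin{proof}
The entropy $\mathcal H(u)=-\sum_\eta\pi_u(\eta)\log\pi_u(\eta)$ satisfies
\[
\mathcal H'(u)=\sum_{\eta,\eta'}q(\eta,\eta')\,\pi_u(\eta)\log\frac{\pi_u(\eta)}{\pi_u(\eta')}.
\]
For neutral transitions, we use the symmetry of $q$ and $(a-b)\log(a/b)\geq4(\sqrt a-\sqrt b)^2$. For annihilating ones, we use $a\log(a/b)\geq a-\beta a-e^{-\beta}b$ with $\beta=2\log t$. The rates into any configuration add up to at most $n$, and so
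\[
\mathcal H'\geq\cE+\beta\,\tfrac d{du}\E N-ne^{-\beta}.
\]
Moreover $\mathcal H(s)\geq0$, and Jensen's inequality gives
\[
\mathcal H(t)-\beta\,\E N(\eta(t))\leq\log\sum_\eta e^{-\beta N(\eta)}\leq\log c+nce^{-\beta}.
\]
Hence $\int_s^t\cE\leq\beta np(s)+\log c+n(c+t)e^{-\beta}$.
\end{proof}

\subsection{Paths to an annihilating swap}

Put $m=\binom c2+1$, and call an agent without like neighbors a \emph{singleton}. We describe two patterns from which an annihilating swap can be reached by repeating a prescribed \emph{round} of swaps. Each pattern has a \emph{width} and a \emph{counter}.\smallskip

\noindent\textbf{Pattern I} consists of two separators $s_j<s_k$ that are incident to the same two types. Its width is $s_k-s_j$. Its counter is $g_j$ if $k\geq j+2$, and $g_k$ if $k=j+1$. A round is the swap of the agent at $s_j+1$ with that agent incident to $s_k$ which has the type of site $s_j$.

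If these two agents are not neighbors, each has at most one like neighbor before the swap and at least one after it. If they are neighbors, this is still true of the second agent, and the first is a singleton. So the swap is admissible. If it is neutral, it shifts $s_j$ one step to the right and $s_k$ by one step, preserves the types incident to them, and leaves all other separators in place.\smallskip

\noindent\textbf{Pattern II} consists of two sections $S$ and $S'$ of the same type and a singleton. Here $S$ lies to the left of $S'$, with at most $m$ sections in between, and the singleton lies between them or immediately to the right of $S'$. The width is the distance from the right end of $S$ to the left end of $S'$ or to the singleton, whichever is larger. The counter is $|S'|$. In a round, the singleton hops to the left over one section at a time, by swapping with the leftmost agent of that section, until it is next to $S$. It then swaps with the leftmost agent of $S'$.

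The singleton has no like neighbor to lose. An agent that is hopped over stays attached to the rest of its section, and the agent from $S'$ becomes attached to $S$. So all these swaps are admissible. If they are all neutral, the round moves one agent from $S'$ to $S$, preserves the other section lengths, and leaves the singleton between $S$ and $S'$.\smallskip

In both patterns, a round has at most $m+2$ swaps, and their ranges never exceed the initial width. A round of neutral swaps lowers the counter by one, and the counter cannot reach 0 through neutral swaps. Let $X_{R,M}(\eta)$ be the number of patterns in $\eta$, mirror images included, of width at most $R$ and with counter at most $M$.

\begin{lemma}\label{lem:paths}
For integers $1\leq R\leq M\leq4t$, and at any time,
\[
J_*(R)\,\E X_{R,M}\leq CM^2\cE\qquad\text{and}\qquad J_*(R)\,\E\#\{i:D_{i,m}\leq R\}\leq CR^2\cE,
\]
where $C=C(c)$.
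\end{lemma}

\begin{proof}
Starting from a configuration $\eta_0$ with a marked pattern, perform rounds until the first annihilating swap. This gives a path $\eta_0\to\dots\to\eta_k$ with $k\leq(m+2)M$, all of whose rates are at least $J_*(R)$. By telescoping and Cauchy--Schwarz,
\[
\pi(\eta_0)\leq k\Big(\sum_{j=0}^{k-2}\big(\sqrt{\pi(\eta_j)}-\sqrt{\pi(\eta_{j+1})}\big)^2+\pi(\eta_{k-1})\Big).
\]
Suppose that we know one transition of the path and its position in the path. There are then boundedly many possibilities for the kind and orientation of the pattern, for the nearby separators or sections that form it, and for the initial place of the singleton among these sections. Given these data, the earlier swaps can be undone one by one, which recovers $\eta_0$ and its mark. So each transition is used at most $CM$ times in total. Summing over the marked configurations gives the first bound.

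Among $s_i,\dots,s_{i+m-1}$, two separators are incident to the same two types. If $D_{i,m}\leq R$, they form a pattern with width and counter at most $R$. Each pattern arises from at most $m$ values of $i$, so the second bound follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Since $\sum_iD_{i,m}\leq mn$, at most $mn/R$ separators have $D_{i,m}>R$. By Lemma \ref{lem:paths}, for $R\leq t$,
\[
p(u)\geq2m/R\quad\text{implies}\quad\cE(u)\geq\frac{nJ_*(R)}{CR^3}.
\]
Let $\tau_k=\min(t,\inf\{u:p(u)\leq2m2^{-k}\})$, so that $\tau_0=0$. Let $k\geq1$ and $2^k\leq\ell$, and note that the hypothesis implies $\ell\leq t$ and $J_*(\ell)>0$. If $\tau_{k-1}<\tau_k$, then Lemma \ref{lem:entropy} with $s=\tau_{k-1}$ yields
\[
(\tau_k-\tau_{k-1})\,J_*(2^k)\,8^{-k}\leq C2^{-k}\log t .
\]
Summing these bounds, we get $\tau_k\leq C_14^k\log t/J_*(\ell)\leq C_14^kt/\ell^2$ for a constant $C_1$.

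Choose $C_2\geq1$ with $C_2^2>C_1$. If $\ell<C_2$, the claim is trivial. Otherwise, let $k$ be maximal with $2^k\leq\ell/C_2$. Then $\tau_k<t$, and so $p(t)\leq2m2^{-k}\leq4mC_2/\ell$.
\end{proof}

\subsection{The reduced configuration}

When $c\geq3$, a singleton may hop back and forth over a short section at a high rate without any annihilation. We therefore need a version of $V_K$ that ignores such hops.

For a cyclic word $w$ of length $n'$ in the letters $1,\dots,c$, let
\[
\Psi(w)=\sum_{x\in\Z/n'\Z}\ \sum_{z=1}^{n'-1}G(z)\,\one\{w_x=w_{x+z}=1\},
\]
a sum over the arcs that begin and end with the letter 1. If $n'\geq K$, this is $K^{-2}$ times the sum, over all windows of length $K$, of the number of pairs of 1's in the window. For $K\leq t$ we have
\begin{equation}\label{eq:VPsi}
V_K=\tfrac2n\,\E\Psi(\eta)+p_1/K-p_1^2 .
\end{equation}

Deleting or inserting a letter changes $\Psi$ by at most 2. Indeed, the arcs ending at that letter have total weight at most 1, and at most $K^2$ arcs passing over it change their weight, each by $K^{-2}$. Transposing two adjacent letters changes $\Psi$ by at most $4/K$, since apart from the two arcs joining them, which trade weights, at most $4K$ arcs change their weight, each by $K^{-2}$. Hence
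\begin{equation}\label{eq:lip}
\text{moving a letter by at most $r$ places changes $\Psi$ by at most }4\min(r/K,1).
\end{equation}

Let $\hat\eta$ be the cyclic word that lists the types of the edges that are not separators. It is obtained from $\eta$ by deleting one letter from each section, so singletons do not appear in it. Put $\hat\Psi(\eta)=\Psi(\hat\eta)$, and note that $|\hat\Psi-\Psi|\leq2N$.

\begin{lemma}\label{lem:reduced}
Let $K\leq t$.
\begin{enumerate}[(a)]
\item An annihilating swap changes $\hat\Psi$ by at most $C$. A neutral swap of range $r$ changes it by at most $C\min(r/K,1)$.
\item Suppose that a neutral swap of range $r\leq K$, with at most $m$ separators between its sites, changes $\hat\Psi$. Then one can associate with it a pattern of width at most $r+1$ and with counter at most $K+1$, in such a way that each pattern is associated with at most four swaps.
\end{enumerate}
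\end{lemma}

\begin{proof}
A swap affects at most four edges. In a neutral swap, an agent with a like neighbor gives up one edge of its own type and creates another one, at distance at most $r+1$. So at most two letters of $\hat\eta$ are moved, each by at most $Cr$ places, and (a) follows from \eqref{eq:lip}.

For (b), note that $\hat\eta$ is unchanged if both agents are singletons. Suppose next that each has one like neighbor. As the swap is neutral, the two sites are not adjacent, and each has one neighbor of each of the two types involved. The separators at the two sites thus form a Pattern I of width at most $r+1$. If they are not consecutive, its counter is at most $r+1$ as well. If they are consecutive, the swap shifts the section between them, and so transfers one letter of $\hat\eta$ between the two adjacent sections. By (W), one of these has length at most $K$. So the pattern or its mirror image has counter at most $K$.

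Finally, suppose that exactly one agent is a singleton. By symmetry, let the other agent be to the left of it. That agent leaves a section $S$ and joins a section $S'$ adjacent to the singleton. We have $S\neq S'$, since otherwise $\hat\eta$ is unchanged. So $S$, $S'$ and the singleton form a Pattern II of width at most $r+1$. If the singleton is to the right of $S'$, then $|S'|\leq r$. Otherwise it lies between $S$ and $S'$, and (W) shows that one of them has length at most $K$. Again, the pattern or its mirror image has counter at most $K$.

In Pattern I, the swapped sites are incident to the two separators. In Pattern II, they are the site of the singleton and an end of $S$ or $S'$. This gives at most four swaps per pattern.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Let $\nu=1/(3+\alpha)$. Since $J_*(\ell)=\ell^{-1-\alpha+o(1)}$, part (a) gives
\begin{equation}\label{eq:pup}
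p(s)\leq s^{-\nu+o(1)}\quad\text{as }s\to\infty,
\end{equation}
uniformly in $n\geq20s$. For the lower bound, fix $\epsilon\in(0,1/2)$, let $t$ be large and put $K=\lceil t^{\nu+\epsilon}\rceil\leq t$. We show that $V_K(t)\to0$, uniformly in $n$. By \eqref{eq:V}, this gives $p(t)\geq p_1(1-p_1)/K$ for large $t$, which suffices because $\epsilon$ is arbitrary.

Write $a\lesssim b$ if $a\leq t^{o(1)}b$, uniformly in $n$ and in the parameters introduced below. Let $\gamma=\min(\alpha,1)/2$ and $\theta=1+\alpha-\gamma>1$. The assumption on $J$ gives
\begin{equation}\label{eq:omega}
\omega(r):=J(r)\min(r/K,1)^2\lesssim K^{-\gamma}r^{-\theta}\quad\text{for all }r\geq1,
\end{equation}
as well as $J(r)\lesssim r^{-1-\alpha}\lesssim J_*(r)$ for $r\leq4K$.

\emph{Step 1: the change of $\hat\Psi$.} Put
\[
\Gamma(u)=\sum_{\rm neutral}\pi_u(\eta)\,q(\eta,\eta')\big(\hat\Psi(\eta')-\hat\Psi(\eta)\big)^2 .
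\]
By the symmetry of $q$, the neutral swaps contribute
\[
\tfrac12\sum_{\rm neutral}q(\eta,\eta')\big(\pi_u(\eta)-\pi_u(\eta')\big)\big(\hat\Psi(\eta')-\hat\Psi(\eta)\big)
\]
to $\frac d{du}\E\hat\Psi$. Factor $\pi_u(\eta)-\pi_u(\eta')$ as a difference of squares and apply Cauchy--Schwarz. Together with Lemma \ref{lem:reduced}(a) for the annihilating swaps, this gives
\begin{equation}\label{eq:CS}
\tfrac d{du}\E\hat\Psi\leq\sqrt{\cE\,\Gamma}-C\,\tfrac d{du}\E N .
\end{equation}

\emph{Step 2: a bound on $\Gamma$.} We claim that, for $0<\lambda\leq K$,
\begin{equation}\label{eq:Gamma}
\Gamma\lesssim\lambda^2\cE+K^{-\gamma}\lambda^{-\theta}\,\E N .
\end{equation}
By Lemma \ref{lem:reduced}(a), it suffices to bound the expected sum of $\omega(\text{range})$ over the neutral swaps that change $\hat\Psi$. Both sites of a swap are ends of sections. So there are at most four swaps for which the separators between the sites are $s_i,\dots,s_{i+k}$, and their range is at least $D_{i,k}$.

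Consider first $k\geq m$. The distance $D_{i,jm}$ is a sum of $j$ distances of the form $D_{i',m}$. By convexity, $\sum_iD_{i,jm}^{-\theta}\leq j^{-\theta}\sum_iD_{i,m}^{-\theta}$. Since $\theta>1$, it follows from \eqref{eq:omega} that these swaps contribute $\lesssim K^{-\gamma}\,\E\sum_iD_{i,m}^{-\theta}$. The terms with $D_{i,m}>\lambda$ give at most $K^{-\gamma}\lambda^{-\theta}\E N$. If $R<2\lambda$ is a power of two, then by Lemma \ref{lem:paths} the terms with $R/2<D_{i,m}\leq R$ give
\[
\lesssim K^{-\gamma}R^{-\theta}R^{3+\alpha}\cE=(R/K)^\gamma R^2\cE\lesssim R^2\cE .
\]

There are at most $4mN$ swaps with $k<m$. Those of range above $\lambda$ contribute $\lesssim K^{-\gamma}\lambda^{-\theta}\E N$. Among the others, at most $4X_{2R,4K}$ have range in $(R/2,R]$ and change $\hat\Psi$, by Lemma \ref{lem:reduced}(b). By Lemma \ref{lem:paths}, they contribute
\[
\lesssim R^{1-\alpha}K^{-2}\cdot K^2R^{1+\alpha}\cE=R^2\cE .
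\]
Summing over the powers of two $R<2\lambda$ proves \eqref{eq:Gamma}.

\emph{Step 3: integration in time.} Let $t_0=K^{\gamma/2}$ and $\epsilon'=\gamma\epsilon/(\theta+2)$. For $t_0\leq s\leq s'\leq\min(2s,t)$, put $\ell=s^\nu$ and $\lambda=\ell t^{-\epsilon'}$. By \eqref{eq:pup} and Lemma \ref{lem:entropy},
\[
\int_s^{s'}\cE\lesssim\frac n\ell,\qquad\int_s^{s'}\E N\lesssim\frac{ns}{\ell}=n\,\ell^{1+\theta+\gamma}.
\]
Since $\ell/K\leq t^{-\epsilon}$, the bound \eqref{eq:Gamma} gives
\[
\int_s^{s'}\Gamma\lesssim n\ell\,\big((\lambda/\ell)^2+(\ell/K)^\gamma(\ell/\lambda)^\theta\big)\leq2n\ell\,t^{-2\epsilon'}.
\]
By Cauchy--Schwarz, $\int_s^{s'}\sqrt{\cE\,\Gamma}\lesssim nt^{-\epsilon'}$. The interval $[t_0,t]$ is covered by $O(\log t)$ such intervals. Using \eqref{eq:CS}, \eqref{eq:VPsi} and $|\hat\Psi-\Psi|\leq2N$, we arrive at
\[
V_K(t)\leq V_K(t_0)+Cp(t_0)+t^{-\epsilon'+o(1)}.
\]
The last two terms tend to 0. For the first, note that a swap of range $r$ moves two letters of $\eta$ by at most $r$ places each. By \eqref{eq:lip} and \eqref{eq:VPsi},
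\[
|V_K'|\leq16\sum_rJ(r)\min(r/K,1)\leq16K^{-\gamma}\sum_rJ(r)r^\gamma\leq CK^{-\gamma},
\]
because $\gamma<\alpha$. Hence $V_K(t_0)\leq1/K+CK^{-\gamma/2}\to0$, which completes the proof.
\end{proof}

\end{document}
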